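\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\co{\mathrm{co}\,}
\def\e{\varepsilon}
\def\ffi{\varphi}

\title{The Clarke--Ledyaev Inequality beyond Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the two-set mean value inequality of Clarke and Ledyaev under a geometric condition which requires neither set to be compact. The subdifferential used is smaller than Clarke's and reduces to the derivative for merely Fr\'echet differentiable functions. In a separable space the inequality holds for all Cartesian powers of a pair $(A,B)$ if and only if some convex combination of $\sup_Ap$ and $\inf_Bp$ is a weak$^*$ continuous function of $p$ on the dual ball.
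\end{abstract}

\textbf{2020 AMS Subject Classification: 49J52, 46G05, 47H10.}

\textbf{Keywords and phrases: Clarke--Ledyaev inequality, compactness, Michel--Penot subdifferential.}

\section{Introduction.}

The inequality of Clarke and Ledyaev \cite{cl1} provides a single subgradient which accounts for the growth of a function from a convex set $A$ to a convex set $B$ in all directions $b-a$ at once. It has two restrictions. One of the sets must be compact, and the subgradient is taken in the sense of Clarke even if the function has a derivative everywhere. The next two notions address these restrictions.

Throughout, $X$ is a real Banach space with closed unit ball $B_X$, and the sets $A,B\subseteq X$ are non-empty, closed, bounded and convex. We write $[A,B]:=\co(A\cup B)$, and $S_\delta:=S+\delta B_X$ for $S\subseteq X$.

\begin{dfn}\label{def:sub}
A real function $f$ defined near $x$ is \emph{almost Lipschitz} at $x$ if for some $L$
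$$
|f(y)-f(z)|\le L\|y-z\|+o(\|y-x\|+\|z-x\|)\quad\mbox{as }y,z\to x.
$$
In this case $f^\square(x;v)$ is the infimum of the numbers $\lambda$ such that
\begin{equation}\label{eq:dir}
f(y+tv)-f(y)\le\lambda t+o(\|y-x\|+t)\quad\mbox{as }y\to x,\ t\downarrow0,
\end{equation}
and $\pa f(x):=\{p\in X^*:\ p\le f^\square(x;\cdot)\}$.
\end{dfn}

If $f$ is Fr\'echet differentiable at $x$, then $\pa f(x)=\{f'(x)\}$. If $f$ is Lipschitz near $x$, then $\pa f(x)$ is contained in the Clarke subdifferential, and in $\R^n$ it is the Michel--Penot subdifferential.

\begin{dfn}\label{def:waist}
The pair $(A,B)$ has a \emph{compact waist} if for each $\e>0$ there is a compact set $K\subseteq X$ such that every $v\in B-A$ can be written as
$$
v=b-a,\quad\mbox{where }a\in A_\e,\ b\in B_\e\mbox{ and }[a,b]\cap K\neq\emptyset.
$$
\end{dfn}

This holds if $A$ or $B$ is compact. It also holds for any two balls and for any two coaxial bodies of revolution, see Section~\ref{sec:notions}. The mean value inequality reads as follows.

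\begin{thm}\label{thm:main}
Let $(A,B)$ have a compact waist and let $\delta>0$. Let $f$ be almost Lipschitz at each point of $[A,B]_\delta$, and let $r,s\in\R$ satisfy
$$
r\ge\sup_{A_\delta}f,\qquad s<\inf_{B_\delta}f.
$$
Then there are $\xi\in[A,B]_\delta$ and $p\in\pa f(\xi)$ such that
\begin{equation}\label{eq:mvi}
\inf_Bp-\sup_Ap>s-r.
\end{equation}
\end{thm}

The proof gives the same conclusion for an arbitrary pair as soon as $\delta$ exceeds the number $\kappa(A,B)$ defined in \eqref{eq:kappa}.

We call $(A,B)$ a \emph{Clarke--Ledyaev pair} if the conclusion of Theorem~\ref{thm:main} holds for all $\delta,f,r,s$ as there. A \emph{smooth counterexample} for $(A,B)$ is a function $f\in C^\infty(X)$, bounded on bounded sets, such that for some $\delta>0$
\begin{equation}\label{eq:counter}
\inf_Bf'(\xi)-\sup_Af'(\xi)\le\inf_{B_\delta}f-\sup_{A_\delta}f-\delta,\quad\forall\xi\in X.
\end{equation}
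Clearly, a Clarke--Ledyaev pair has no smooth counterexample. The next result shows that the compact waist is necessary once functions of two variables are admitted. Here $A^n\subseteq X^n$ is the Cartesian power.

\begin{thm}\label{thm:converse}
Let $X$ be separable. If $(A,B)$ has no compact waist, then there is a smooth counterexample for $(A^2,B^2)$.
\end{thm}

The two theorems lead to an exact criterion.

\begin{thm}\label{thm:powers}
Let $X$ be separable. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $(A^n,B^n)$ is a Clarke--Ledyaev pair for every $n$.
\item[\rm(b)] There is no smooth counterexample for $(A^4,B^4)$.
\item[\rm(c)] $(A^2,B^2)$ has a compact waist.
\item[\rm(d)] For some $t\in[0,1]$ the function
$$
p\mapsto(1-t)\sup_Ap+t\inf_Bp
$$
is weak$^*$ continuous on $B_{X^*}$.
\end{enumerate}
\end{thm}

Condition (d) with $t=0$ means that $A$ is compact, and with $t=1$ that $B$ is compact. So the hypothesis of \cite{cl1} consists of the two end points of the exact condition. For ellipsoids no powers are needed.

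\begin{thm}\label{thm:ell}
Let $X$ be a Hilbert space, $A=a_0+P^{1/2}B_X$ and $B=b_0+Q^{1/2}B_X$, where $P,Q$ are bounded self-adjoint positive semidefinite operators. Then $(A,B)$ is a Clarke--Ledyaev pair if and only if $(1-t)P-tQ$ is a compact operator for some $t\in[0,1]$.
\end{thm}

Let us place these results among the earlier ones. In \cite{cl1} inequality \eqref{eq:mvi} is obtained for Lipschitz functions and the Clarke subdifferential when one set is compact; the sets are not enlarged there. It was recast as a duality theorem in \cite{lr} and developed into sandwich theorems in \cite{ll}. When one set is a point, variational methods reach lower semicontinuous functions and small subdifferentials, see \cite{cl2,zhu,hiz}. The case $A=B=B_X$ is the approximate Rolle theorem, see \cite{agj}.

Our starting point is the paper of Hamamdjiev and Ivanov \cite{hi}. They treat two arbitrary sets, a lower semicontinuous function bounded below, and an abstract subdifferential with a fuzzy sum rule. Their conclusion is
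$$
\inf_Bp-\inf_Ap>s-\inf_Af.
$$
This differs from \eqref{eq:mvi} on both sides, and it does not estimate $p(b-a)$ for all $a\in A$. As far as we know, no published result gives \eqref{eq:mvi} itself under a condition generalising compactness. Theorem~\ref{thm:main} also seems to be new in $\R^n$, where it gives $p=f'(\xi)$ for every differentiable $f$. This is not a formal consequence of \cite{cl1}, because the convex set defined by \eqref{eq:mvi} can meet the convex hull of a family of gradients without containing any of them.

Two limits of our results should be stated. For a single general pair we do not have a necessary and sufficient condition: Proposition~\ref{prop:spikes} shows that the square cannot be removed from Theorem~\ref{thm:converse}. Also, we do not claim that our smooth counterexamples are globally Lipschitz.

As in \cite{cl1}, we look for a curve from $A$ to $B$ with velocities in $B-A$ along which $f$ grows slowly. The main new idea is to label the curves by the point at which they pass the waist and by the time at which they do so. These labels range over a finite-dimensional set, so Brouwer's theorem applies.

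Section~\ref{sec:notions} examines the two definitions and gives dual forms of the waist condition. The curves and the counterexamples are constructed in Section~\ref{sec:constr}, and the theorems are derived in Section~\ref{sec:proof}.

\section{On the subdifferential and the waist.}\label{sec:notions}

Let $f$ be almost Lipschitz at $x$. Then $f$ is continuous at $x$. It is immediate from \eqref{eq:dir} that $f^\square(x;\cdot)$ is sublinear and $|f^\square(x;v)|\le L\|v\|$. Hence $\pa f(x)$ is non-empty, convex and weak$^*$ compact, with support function $f^\square(x;\cdot)$. If $f$ is Lipschitz near $x$, then
$$
f^\square(x;v)=\sup_{R>0}\ \limsup_{t\downarrow0}\ \sup_{\|u\|\le R}\frac{f(x+tu+tv)-f(x+tu)}{t},
$$
as one sees by treating separately the cases $\|y-x\|\le Rt$ and $\|y-x\|>Rt$ in \eqref{eq:dir}. This is the derivative of Michel and Penot \cite{mp} made uniform on bounded sets, as in the work of Treiman \cite{tr}. In $\R^n$ the uniformity is automatic.

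The Fr\'echet and the limiting subdifferential cannot be used in Theorem~\ref{thm:main}. Indeed, let $f(x,y)=y-|x|$, $A=[-1,1]\times\{0\}$ and $B=\{(0,1)\}$. The only such subgradients are $(\pm1,1)$. For them the left side of \eqref{eq:mvi} is $0$, while $\inf_Bf-\sup_Af=1$.

Here are three kinds of pairs with a compact waist.
\begin{enumerate}
\item If one of the sets is compact, it serves as $K$.
\item Let $B=c-\rho A$, where $c\in X$ and $\rho\ge0$. Each $v\in B-A$ equals $(c-\rho a)-a$ for some $a\in A$, so we can take $K=\{c/(1+\rho)\}$.
\item Let $X=\R^n\times Y$, and suppose that each of $A$, $B$ contains, together with a point $(u,y)$, all $(u,y')$ with $\|y'\|\le\|y\|$. Given $(u_0,y_0)\in A$ and $(u_1,y_1)\in B$, put $y=y_1-y_0$ and choose $t\in[0,1]$ with $t\|y\|\le\|y_0\|$ and $(1-t)\|y\|\le\|y_1\|$. The points $(u_0,-ty)\in A$ and $(u_1,(1-t)y)\in B$ have the same difference as the given ones, and the segment between them meets $\R^n\times\{0\}$.
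\end{enumerate}
The third kind includes the cone $A=B=\{(u,y)\in\R\times\ell_2:\ \|y\|\le u\le1\}$. This pair fails condition (d), as the sequences $(\pm1,e_n)/2$ show. So a power of a Clarke--Ledyaev pair need not be such a pair.

We now fix some notation. Let $D:=\overline{B-A}$, and for $p,q\in X^*$ let
$$
\alpha(p):=\sup_Ap,\qquad\beta(p):=\inf_Bp,\qquad G(p):=\beta(p)-\alpha(p)=\inf_Dp,
$$
$$
\ffi_t:=(1-t)\alpha+t\beta,\qquad\mu(p,q):=\min\{\alpha(q)-\alpha(p),\ \beta(q)-\beta(p)\}.
$$
The functions $\alpha$, $-\beta$ and $-G$ are sublinear, Lipschitz and weak$^*$ lower semicontinuous. With $N$ running over the weak$^*$ neighbourhoods of $0$, put
\begin{equation}\label{eq:kappa}
\kappa(A,B):=\inf_N\ \sup\{\mu(p,q):\ p,q\in B_{X^*},\ q-p\in N\}\ge0.
\end{equation}
Thus $\kappa(A,B)>0$ exactly when there are bounded nets $(p_i)$, $(q_i)$ such that $q_i-p_i\to0$ weak$^*$ and $\inf_i\mu(p_i,q_i)>0$.

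We use the following Minimax Theorem \cite{fan}. If $S$ is convex, $Z$ is compact and convex, and a real function on $S\times Z$ is convex in the first variable and concave and upper semicontinuous in the second, then $\inf_S\max_Z=\max_Z\inf_S$.

\begin{prop}\label{prop:dual}
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $(A,B)$ has a compact waist.
\item[\rm(ii)] For each $\e>0$ there is a finite-dimensional subspace $E\subseteq X$ such that
$$
\beta(q)-\alpha(p)\le p(v)+\e
$$
whenever $v\in D$ and $p,q\in B_{X^*}$ coincide on $E+\R v$.
\item[\rm(iii)] $\kappa(A,B)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Take $K$ from Definition~\ref{def:waist} and a finite-dimensional $E$ with $K\subseteq E_\e$. Given $v,p,q$ as in (ii), there are $a\in A_\e$ and $b\in B_\e$ such that $\|b-a-v\|\le\e$ and $[a,b]$ meets $K$. Then $b$ is within $2\e$ of $E+\R v$, so $(q-p)(b)\le4\e$. Therefore
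$$
\beta(q)-\alpha(p)\le q(b)-p(a)+2\e\le p(v)+7\e.
$$

(iii)$\Rightarrow$(i). Given $\e>0$, there is a finite-dimensional $E$ such that $\mu(p,q)<\e$ whenever $p,q\in B_{X^*}$ coincide on $E$. Let $v\in B-A$. By the Minimax Theorem, with $k\in E$, $t\in[0,1]$ and $p,q\in B_{X^*}$,
\begin{multline*}
\inf_{k,t}\big[d(k-tv,A)+d(k+(1-t)v,B)\big]\\
=\max_{p,q}\inf_{k,t}\big[(p-q)(k)-tp(v)-(1-t)q(v)+\beta(q)-\alpha(p)\big].
\end{multline*}
The inner infimum is $-\infty$ unless $p=q$ on $E$. In that case it is at most
$$
\beta(q)-\alpha(p)-\max\{G(p),G(q)\}=\mu(p,q)<\e.
$$
Hence $K=E\cap\overline{[A,B]_\e}$ is as required.

(ii)$\Rightarrow$(iii). \emph{Step 1.} Let $E$ correspond to $\e$ in (ii). We claim that if $p,q\in X^*$ coincide on $E$ and $G(p)=G(q)$, then
\begin{equation}\label{eq:chord}
|\alpha(q)-\alpha(p)|\le\max_{[p,q]}G-G(p)+\e\max\{\|p\|,\|q\|\}.
\end{equation}
By concavity, $m:=\max_{[p,q]}G$ is the supremum of $G(p+t(q-p))$ over all $t\in\R$. Apply the Minimax Theorem on the closure of the planar set $\{(p(v),(q-p)(v)):\ v\in D\}$. It gives $v_j\in D$ with $p(v_j)\to m$ and $(q-p)(v_j)\to0$.

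If $\liminf d(v_j,E)=0$, a subsequence converges to some $v\in D\cap E$, and we apply (ii) to $v,p,q$. Otherwise there are $q_j\to q$ in norm such that $q_j=p$ on $E+\R v_j$ for large $j$, and we apply (ii) to $v_j,p,q_j$. In both cases homogeneity gives
$$
\beta(q)-\alpha(p)\le m+\e\max\{\|p\|,\|q\|\}.
$$
Since $\beta(q)=\alpha(q)+G(p)$, and $p,q$ can be interchanged, \eqref{eq:chord} follows.

\emph{Step 2.} Assume that $\kappa(A,B)>2\gamma>0$. We claim that for every finite-dimensional $E$ there are $p,q\in2B_{X^*}$ with
\begin{equation}\label{eq:level}
p=q\mbox{ on }E,\qquad G(p)=G(q),\qquad\alpha(q)-\alpha(p)\ge\gamma.
\end{equation}
There are nets $(p_i)$, $(q_i)$ in $B_{X^*}$ with a common weak$^*$ limit $w$ and $\mu(p_i,q_i)\ge2\gamma$. By perturbations tending to $0$ in norm we can make them coincide with $w$ on $E$. For a large index, semicontinuity gives $p,q\in2B_{X^*}$, equal to $w$ on $E$, such that
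$$
\mu(p,q)\ge3\gamma/2,\qquad\alpha(w)\le\alpha(p)+\gamma/2,\qquad\beta(w)\ge\beta(q)-\gamma/2.
$$
Then $G(w)>\max\{G(p),G(q)\}$. If $G(q)\le G(p)$, move $q$ along $[q,w]$ until $G(q)=G(p)$. By concavity $\beta(q)$ decreases by at most $\gamma/2$, so for the new $q$ we have $\alpha(q)-\alpha(p)=\beta(q)-\beta(p)\ge\gamma$. If $G(p)<G(q)$, move $p$ instead; this increases $\alpha(p)$ by at most $\gamma/2$. The claim is proved.

Note also that $A$ is not compact, because $\alpha$ is not weak$^*$ continuous on $B_{X^*}$. So $D$ is not compact, and there is $c>0$ such that $D$ contains points at distance greater than $c$ from any given finite-dimensional subspace.

\emph{Step 3.} Take $E_n$ from (ii) for $\e=1/n$, and $p_n,q_n$ as in \eqref{eq:level} for $E_n$. By \eqref{eq:chord},
\begin{equation}\label{eq:bulge}
\max_{[p_n,q_n]}G\ge G(p_n)+\gamma-2/n.
\end{equation}
Hence, for large $n$, a point $v_n\in D$ which nearly minimises $p_n$ satisfies $(q_n-p_n)(v_n)\ge\gamma/2$. Choose $w_n\in B_{X^*}$ vanishing on $E_n+\R v_n$, and $v_n'\in D$ with $w_n(v_n')\ge c$. For $y\in\R^2$ put
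$$
J_ny:=p_n+y_1(q_n-p_n)+y_2w_n.
$$
The four sequences $\alpha(J_ny)$, $G(J_ny)$, $(J_ny)(v_n)$ and $(J_ny)(v_n')$ are equi-Lipschitz in $y$ and bounded at $0$. Along a subsequence they converge locally uniformly. Denote the first two limits by $\bar\alpha$ and $\bar G$. The last two limits are affine majorants of the concave function $\bar G$, and their gradients are linearly independent.

Put $h:=\bar G(0,0)=\bar G(1,0)$. By \eqref{eq:bulge} we have $h<\sup\bar G$. So $\{\bar G\ge h\}$ is a closed convex planar set with non-empty interior and with boundary $\{\bar G=h\}$. Because of the two majorants it contains no line. Its boundary is therefore a connected convex curve, and it contains a Lipschitz arc $y(t)$ from $(0,0)$ to $(1,0)$.

Let $y,y'$ lie on this boundary. Every disc about $y'$ contains points where $\bar G>h$ and points where $\bar G<h$. So there are $y_n'\to y'$ with $G(J_ny_n')=G(J_ny)$ for large $n$. Passing to the limit in \eqref{eq:chord}, we obtain
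$$
|\bar\alpha(y')-\bar\alpha(y)|\le\max_{[y,y']}\bar G-h.
$$
If the arc is differentiable at $t$, then the chord $[y(t),y(t')]$ lies within $o(|t'-t|)$ of the arc, and the right side is $o(|t'-t|)$ for this chord. Thus the Lipschitz function $\bar\alpha(y(t))$ has zero derivative almost everywhere. We get $\bar\alpha(1,0)=\bar\alpha(0,0)$, which contradicts \eqref{eq:level}.
\end{proof}

\section{Main construction.}\label{sec:constr}

A \emph{$D$-curve} is a map $\omega$ from a compact interval to $X$ such that
$$
\omega(t')-\omega(t)\in(t'-t)D\quad\mbox{whenever }t\le t'.
$$
Since $D$ is convex, concatenations and convex combinations of $D$-curves are $D$-curves. Continuity of a family of curves refers to the uniform norm.

Let $C\subseteq X$ be closed, let $f$ be continuous on $C$, and let $\lambda\in\R$. The \emph{defect} $\Delta(\omega)$ is the supremum of $0$ and of the numbers
$$
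f(\omega(t'))-f(\omega(t))-\lambda(t'-t),\quad\mbox{where }t\le t'\mbox{ and }\omega([t,t'])\subseteq C.
$$
The defect of a concatenation is at most the sum of the defects of its pieces. Also, $\Delta$ is upper semicontinuous. Indeed, if $\omega_n\to\omega$, $t_n\to t$, $t_n'\to t'$ and $\omega_n([t_n,t_n'])\subseteq C$, then $\omega([t,t'])\subseteq C$ and the corresponding numbers converge.

For a $C^1$ function, curves of zero defect come from a flow. Under \eqref{eq:dir} alone a suitable continuous vector field need not exist. We replace the flow by an induction over skeleta, a device familiar from selection theory \cite{mi}.

\begin{prop}\label{prop:curves}
Suppose that for each $x\in C$ some $v\in D$ satisfies \eqref{eq:dir}. Let $K$ be a compact polyhedron, let $g:K\to X$ be continuous and let $\e>0$. Then there is a continuous family of $D$-curves $\omega_k:[0,1]\to X$, $k\in K$, with $\omega_k(0)=g(k)$ and $\Delta(\omega_k)<\e$.
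\end{prop}

\begin{proof}
We use induction on $d=\dim K$, starting from the empty polyhedron with $d=-1$. Let $d\ge0$ and fix $\e>0$. It is enough to obtain defect at most $4\e$.

Put $M:=\sup_{v\in D}\|v\|$. For each $x\in X$ choose $v_x\in D$ and $\rho_x\in(0,1]$ such that every segment
\begin{equation}\label{eq:segment}
t\mapsto y+tv_x,\quad t\in[0,\rho_x],\qquad\mbox{with }\|y-x\|\le(1+M)\rho_x,
\end{equation}
has defect at most $\e\rho_x$. For $x\in C$ this is possible by \eqref{eq:dir}. For $x\notin C$ we take $\rho_x$ so small that these segments miss $C$.

By paracompactness there is a locally finite open cover $(W_i)$ of $X$ with $W_i\subseteq x_i+\rho_{x_i}B_X$ for some points $x_i$. Write $\rho_i,v_i$ for $\rho_{x_i},v_{x_i}$. The function
$$
\sigma(y):=\min\{\rho_i:\ y\in W_i\}
$$
is locally bounded away from $0$ on $X$. It stays fixed for the rest of the proof.

\emph{One step.} For an arbitrary continuous $g:K\to X$ we construct a continuous $\tau:K\to(0,1]$ and a continuous family of $D$-curves $\omega_k$ on $[0,1]$ such that
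\begin{equation}\label{eq:step}
\omega_k(0)=g(k),\qquad\tau(k)\ge\sigma(g(k)),\qquad\Delta(\omega_k|_{[0,\tau(k)]})\le2\e\tau(k).
\end{equation}
Triangulate $K$ so finely that $g$ maps each closed simplex into some $W_i$. Let $L$ be the $(d-1)$-skeleton and let $m:=\inf_K\sigma\circ g>0$. The induction hypothesis gives a continuous family of $D$-curves $u_k$, $k\in L$, with $u_k(0)=0$ and
\begin{equation}\label{eq:skeleton}
\Delta(g(k)+u_k)<\e m.
\end{equation}
The $D$-curves starting at $0$ form a convex set. So we can extend $k\mapsto u_k$ continuously over each $d$-simplex by coning from its barycentre. By upper semicontinuity, \eqref{eq:skeleton} holds on an open set $U\supseteq L$. Take a continuous $\chi:K\to[0,1]$ equal to $1$ on $L$ and to $0$ outside $U$.

On $L$ put $\tau=1$ and $\omega_k=g(k)+u_k$. For each $d$-simplex $S$ fix $i$ with $g(S)\subseteq W_i$, and for $k\in S$ put
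$$
\tau(k):=\max\{\chi(k),\rho_i\},\qquad
\omega_k(t):=g(k)+u_k(\min\{t,\chi(k)\})+(t-\chi(k))^+v_i.
$$
The definitions agree on $L$, so $\tau$ and $\omega_k$ are continuous in $k$. Clearly $\tau\ge\sigma\circ g\ge m$.

The piece of $\omega_k$ on $[0,\chi(k)]$ is either a point or has defect less than $\e m\le\e\tau(k)$. The piece on $[\chi(k),\tau(k)]$ is non-trivial only if $\chi(k)<\rho_i=\tau(k)$. In that case it starts within $(1+M)\rho_i$ of $x_i$. It is then part of a segment \eqref{eq:segment}, so its defect is at most $\e\tau(k)$. This proves \eqref{eq:step}.

\emph{Iteration.} Let $g_1:=g$. Apply the step to $g_n$ to get $\tau_n$ and $\omega^n_k$, and put
$$
g_{n+1}(k):=\omega^n_k(\tau_n(k)),\qquad T_n:=\tau_1+\dots+\tau_n,\qquad T_0:=0.
$$
Suppose that $(T_n(k))$ is bounded for some $k$. Since $\|g_{n+1}(k)-g_n(k)\|\le M\tau_n(k)$, the sequence $g_n(k)$ converges. But then $\tau_n(k)\ge\sigma(g_n(k))$ is bounded away from $0$, which is impossible. Thus the increasing open sets $\{T_n>1\}$ cover $K$, and $T_N>1$ on $K$ for some $N$.

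The concatenations
$$
t\mapsto g(k)+\sum_{n=1}^N\Big[\omega^n_k\big(\min\{\tau_n(k),(t-T_{n-1}(k))^+\}\big)-g_n(k)\Big],\quad t\in[0,1],
$$
form a continuous family of $D$-curves. The steps which begin before time $1$ have total duration at most $2$. By \eqref{eq:step} the defects are at most $4\e$.
\end{proof}

The next statement takes the place of compactness. Put $C_\tau:=(1-\tau)A+\tau B$.

\begin{prop}\label{prop:thread}
Let $\e>\kappa(A,B)$. There is a finite-dimensional convex polytope $K\subseteq X$ with the following property. If $x_{k,t}:[0,1]\to X$, $(k,t)\in K\times[0,1]$, is a continuous family of $D$-curves with $x_{k,t}(t)=k$, then for some $(k,t)$
$$
d(x_{k,t}(\tau),C_\tau)\le\e,\quad\forall\tau\in[0,1].
$$
\end{prop}

\begin{proof}
Let $A\cup B\subseteq RB_X$, where $R>0$. By \eqref{eq:kappa} there is a symmetric polytope $K$ such that for $p,q\in B_{X^*}$
\begin{equation}\label{eq:K}
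\max_K|p-q|\le2R\ \Longrightarrow\ \mu(p,q)<\e.
\end{equation}
Suppose that the conclusion fails for some family. For each $(k,t)$, separation gives a time $\tau$ and $m\in B_{X^*}$ with $m(x_{k,t}(\tau))>\sup_{C_\tau}m+\e$. This inequality persists near $(k,t)$. So there are finitely many $\tau_j\in[0,1]$ and $m_j\in B_{X^*}$, and a continuous partition of unity $(c_j)$ on $K\times[0,1]$, such that
\begin{equation}\label{eq:sep}
c_j(k,t)>0\ \Longrightarrow\ m_j(x_{k,t}(\tau_j))>\sup_{C_{\tau_j}}m_j+\e.
\end{equation}

Choose continuous functions $t(z)$ and $\theta_j(z)$ from $[0,1]$ to $[0,1]$ such that $t(0)=0$, $t(1)=1$ and
$$
\theta_j(z)=0\mbox{ if }t(z)<\tau_j,\qquad\theta_j(z)=1\mbox{ if }t(z)>\tau_j.
$$
To do this, let $t$ increase and pause at each of the values $\tau_j$ while the corresponding $\theta_j$ grow from $0$ to $1$. For $(k,z)\in K\times[0,1]$, with $t=t(z)$, $\theta_j=\theta_j(z)$ and $c_j=c_j(k,t)$, define
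$$
p:=\sum_j\theta_jc_jm_j,\qquad q:=-\sum_j(1-\theta_j)c_jm_j.
$$
These are norm continuous functions of $(k,z)$ with values in $B_{X^*}$. We claim that
\begin{equation}\label{eq:key}
(p-q)(k)+\ffi_t(q)-\ffi_t(p)\ge\e.
\end{equation}

Fix $(k,z)$, write $x=x_{k,t}$, and consider
$$
\ell(\tau,m):=m(x(\tau))-\ffi_\tau(m),\qquad\tau\in[0,1],\ m\in X^*.
$$
This function is non-decreasing in $\tau$, because $\ffi_\tau=\alpha+\tau G$ and $x$ is a $D$-curve. Moreover, $\ffi_\tau(m+m')\le\ffi_\tau(m)+\sup_{C_\tau}m'$ for all $m,m'\in X^*$. So if $c_j>0$, then \eqref{eq:sep} gives
$$
\ell(\tau_j,m+cm_j)\ge\ell(\tau_j,m)+c\e,\quad\forall m\in X^*,\ \forall c\ge0.
$$
Start with $m=0$ and let $\tau$ run from $0$ to $t$, adding $\theta_jc_jm_j$ to $m$ at time $\tau_j$. We end with $m=p$, and therefore
$$
\ell(t,p)\ge\e\sum_j\theta_jc_j.
$$
Next start with $m=q$ and let $\tau$ run from $t$ to $1$, adding $(1-\theta_j)c_jm_j$ at time $\tau_j$. We end with $m=0$, and therefore
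$$
0\ge\ell(t,q)+\e\sum_j(1-\theta_j)c_j.
$$
Hence $\ell(t,p)-\ell(t,q)\ge\e$. Since $x(t)=k$, this is \eqref{eq:key}.

Give $E:=\mathrm{span}\,K$ a Euclidean structure and identify it with its dual. Put
$$
\Phi(k,z):=\big((p-q)|_E,\ G(q)-G(p)\big)\in E\times\R,
$$
and let $\Pi$ be the nearest point projection onto $K\times[0,1]$. By Brouwer's theorem the map $y\mapsto\Pi(y-\Phi(y))$ has a fixed point $(k,z)$. Let $p,q,t$ be the values at this point.

The fixed point minimises the linear form $\langle\Phi(k,z),\cdot\rangle$ on $K\times[0,1]$. So $(p-q)(k)=-\max_K|p-q|$. Furthermore, $z=t=0$ if $G(q)>G(p)$, and $z=t=1$ if $G(q)<G(p)$. In these two cases, and also when $G(q)=G(p)$,
$$
\ffi_t(q)-\ffi_t(p)=\alpha(q)-\alpha(p)+t(G(q)-G(p))=\mu(p,q).
$$
Now \eqref{eq:key} becomes
\begin{equation}\label{eq:fixed}
\max_K|p-q|+\e\le\mu(p,q).
\end{equation}
As $\mu(p,q)\le2R$, this contradicts \eqref{eq:K}.
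\end{proof}

The last construction produces counterexamples. The idea of escaping to infinity along a chain goes back to Klee's fixed point free maps \cite{klee}. The cut-off functions are the usual smooth bumps on $c_0$.

\begin{lemm}\label{lem:chain}
Let $(p_n)$, $(q_n)$ be bounded sequences in $X^*$ with $q_n-p_n\to0$ weak$^*$. Let $v_n\in D$, and let $r,s,\lambda\in\R$ satisfy $\lambda<s-r$. Suppose that for all $n$
$$
\alpha(p_n)\le r,\qquad\beta(q_n)\ge s,\qquad p_n(v_n)\le\lambda,\qquad p_{n+1}(v_n)\le\lambda,
$$
and that $(q_m-p_m)(v_n)=0$ for all $m\ge n$. Then there is a smooth counterexample for $(A,B)$.
\end{lemm}

\begin{proof}
By scaling we may assume that $p_n,q_n\in B_{X^*}$. Put $\delta:=(s-r-\lambda)/4$ and choose $0<\delta_1<\delta_2<\dots<\delta$. Let $\psi_n:\R\to[0,1]$ be a $C^\infty$ function equal to $1$ on $[-\delta_n,\delta_n]$, with compact support in $(-\delta_{n+1},\delta_{n+1})$. Define $\chi_0:=0$ and
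$$
\chi_n(x):=\prod_{m\ge n}\psi_n\big((q_m-p_m)(x)\big),\quad n\ge1.
$$
Each point has a neighbourhood on which $|q_m-p_m|\le\delta_1$ for all large $m$. So $\chi_n$ is locally a finite product, hence $C^\infty$, and locally $\chi_n=1$ for all large $n$. Also, there is a neighbourhood of the support of $\chi_n$ on which $\chi_l=1$ for all $l>n$. Therefore the functions $\chi_n-\chi_{n-1}$ form a locally finite partition of unity. Set
$$
f(x):=\sum_{n\ge1}(\chi_n(x)-\chi_{n-1}(x))\,p_n(x).
$$
Then $f\in C^\infty(X)$ and $|f(x)|\le\|x\|$. The value $f(x)$ is a convex combination of numbers $p_n(x)$ for which $|q_n(x)-p_n(x)|\le\delta$. Hence $f\le r+\delta$ on $A_\delta$ and $f\ge s-2\delta$ on $B_\delta$. The right side of \eqref{eq:counter} is thus at least $\lambda$.

Given $\xi\in X$, let $n$ be the least index such that $\xi$ is in the support of $\chi_n$. Near $\xi$ we have $f=\chi_np_n+(1-\chi_n)p_{n+1}$. The function $\chi_n$ is constant on the lines parallel to $v_n$, so
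$$
G(f'(\xi))\le f'(\xi)(v_n)=\chi_n(\xi)p_n(v_n)+(1-\chi_n(\xi))p_{n+1}(v_n)\le\lambda.
$$
This gives \eqref{eq:counter}.
\end{proof}

\section{Proof of the main results.}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:dual} we have $\kappa(A,B)=0$. We only use that $\kappa(A,B)<\delta$. Fix $\e$ and $\lambda$ with
$$
\kappa(A,B)<\e<\delta,\qquad s-r<\lambda<\inf_{B_\delta}f-r.
$$
Put $\eta:=\inf_{B_\delta}f-r-\lambda>0$ and $C:=\{x:\ d(x,[A,B])\le\e\}\subseteq[A,B]_\delta$.

Assume that the conclusion is false. Then for each $x\in C$ the Minimax Theorem gives
$$
\inf_{v\in D}f^\square(x;v)=\max_{p\in\pa f(x)}G(p)\le s-r<\lambda.
$$
So some $v\in D$ satisfies \eqref{eq:dir}. Replacing $y$ by $y-tv$, we see that \eqref{eq:dir} also holds for the function $-f$ and the vector $-v$, with the same $\lambda$.

Let $K$ be the polytope from Proposition~\ref{prop:thread}. Apply Proposition~\ref{prop:curves} to the inclusion $K\to X$ with error $\eta/2$, once for $f$ and $D$, and once for $-f$ and $-D$. Reverse time in the second family and join it to the first. We obtain a continuous family of $D$-curves $\omega_k:[-1,1]\to X$ with $\omega_k(0)=k$, whose defects with respect to $f$ are less than $\eta$.

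Put $x_{k,t}(\tau):=\omega_k(\tau-t)$ for $t,\tau\in[0,1]$. By Proposition~\ref{prop:thread}, one of these curves, say $x$, stays in $C$, starts in $A_\delta$ and ends in $B_\delta$. Then
$$
\inf_{B_\delta}f-r\le f(x(1))-f(x(0))<\lambda+\eta=\inf_{B_\delta}f-r,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Condition (ii) of Proposition~\ref{prop:dual} fails for some $\e>0$. Let $(d_j)$ be dense in $X$. Inductively we find $v_n\in D$ and $p_n,q_n\in B_{X^*}$ such that $p_n$ and $q_n$ coincide at $d_1,\dots,d_n,v_1,\dots,v_n$, and
$$
\beta(q_n)-\alpha(p_n)>p_n(v_n)+\e.
$$
Then $q_n-p_n\to0$ weak$^*$. Pass to a subsequence along which $\alpha(p_n)$, $\beta(q_n)$ and $p_n(v_n)$ converge, and drop finitely many terms. We get $r,s$ and $\lambda<s-r$ such that
$$
\alpha(p_n)\le r,\qquad\beta(q_n)\ge s,\qquad p_n(v_n)\le\lambda,\qquad\forall n.
$$
After renumbering we still have $(q_m-p_m)(v_j)=0$ for $j\le m$.

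Let $\pi_n:X^2\to X$ be the first projection for odd $n$ and the second for even $n$. Put $\hat p_n:=p_n\circ\pi_n$ and $\hat q_n:=q_n\circ\pi_n$. Define $\hat v_n\in D^2=\overline{B^2-A^2}$ by
$$
\pi_n\hat v_n=v_n,\qquad\pi_{n+1}\hat v_n=v_{n+1}.
$$
Both $\hat p_n(\hat v_n)$ and $\hat p_{n+1}(\hat v_n)$ are at most $\lambda$. If $m\ge n$, then $\pi_m\hat v_n=v_j$ for some $j\le m$, so $(\hat q_m-\hat p_m)(\hat v_n)=0$. Thus Lemma~\ref{lem:chain} applies to $(A^2,B^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The implication (a)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(c) is Theorem~\ref{thm:converse} for the pair $(A^2,B^2)$.

(c)$\Rightarrow$(d). Let $\Gamma\subseteq\R^2$ be the set of all limits of
$$
\big(\alpha(q_i)-\alpha(p_i),\ \beta(q_i)-\beta(p_i)\big)
$$
along bounded nets with $q_i-p_i\to0$ weak$^*$. Scaling and interchanging the nets shows that $\Gamma$ is stable under multiplication by all real numbers. Using product nets, we see that the corresponding set for $(A^2,B^2)$ contains $\Gamma+\Gamma$. Since $\kappa(A^2,B^2)=0$, the set $\Gamma+\Gamma$ misses $(0,\infty)^2$.

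Two independent vectors in $\Gamma$ would give $\Gamma+\Gamma=\R^2$. Hence $\Gamma$ lies in a line through $0$ which misses $(0,\infty)^2$. Such a line has the form $\{(1-t)y_1+ty_2=0\}$ with $t\in[0,1]$. If now $q_i\to p$ weak$^*$ in $B_{X^*}$, then every cluster value of $\ffi_t(q_i)-\ffi_t(p)$ is $0$. This is (d).

(d)$\Rightarrow$(a). For $(A^n,B^n)$ the function in (d) is $\ffi_t(p_1)+\dots+\ffi_t(p_n)$, so (d) passes to all powers. For any pair, $\mu(p,q)\le\ffi_t(q)-\ffi_t(p)$. A continuous function on the weak$^*$ compact ball is uniformly continuous, so (d) implies $\kappa=0$. It remains to apply Proposition~\ref{prop:dual} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Here
$$
\alpha(p)=\langle p,a_0\rangle+\langle Pp,p\rangle^{1/2},\qquad\beta(p)=\langle p,b_0\rangle-\langle Qp,p\rangle^{1/2}.
$$
Write $T_t:=(1-t)P-tQ$. If $\kappa(A,B)>0$, there are bounded nets with $q_i-p_i\to0$ weakly and $\mu(p_i,q_i)\ge2\gamma>0$. Eventually both $\langle Pq_i,q_i\rangle-\langle Pp_i,p_i\rangle$ and $\langle Qp_i,p_i\rangle-\langle Qq_i,q_i\rangle$ are at least $\gamma^2$. Then $\langle T_t(q_i-p_i),q_i+p_i\rangle\ge\gamma^2$, so no $T_t$ is compact. Together with Proposition~\ref{prop:dual} and Theorem~\ref{thm:main}, this proves sufficiency.

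Suppose now that no $T_t$, $t\in[0,1]$, is compact. Consider the limits of $(\langle Px_n,x_n\rangle,\langle Qx_n,x_n\rangle)$ along weakly null sequences of unit vectors. They belong to $[0,\infty)^2$. If they all lay on one line through $0$, the quadratic form of some $T_t$ would tend to $0$ along every such sequence, and $T_t$ would be compact by the spectral theorem. So there are two linearly independent limits $(P_1,Q_1)$ and $(P_2,Q_2)$.

We first work in the plane, with
$$
\alpha_0(y):=(P_1y_1^2+P_2y_2^2)^{1/2},\qquad\beta_0(y):=-(Q_1y_1^2+Q_2y_2^2)^{1/2}.
$$
Their gradients $a$ and $b$ at $y^0=(1,1)$ are linearly independent. Choose $m\in\R^2$ with $\langle m,a\rangle=\langle m,b\rangle=1$. Put $v:=b-a$, $p:=y^0-\e m$ and $q:=y^0+\e m$. By homogeneity $\beta_0(q)-\alpha_0(p)=\langle y^0,v\rangle+2\e+o(\e)$. Hence we can fix $\e>0$ such that
\begin{equation}\label{eq:plane}
\langle p,v\rangle=\langle q,v\rangle<\beta_0(q)-\alpha_0(p).
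\end{equation}

Let $\eta>0$. We choose inductively an orthonormal sequence $(e_n)$ such that $e_n$ is orthogonal to $a_0$, $b_0$ and to all $Pe_i$, $Qe_i$ with $i<n$. We also require that $(\langle Pe_n,e_n\rangle,\langle Qe_n,e_n\rangle)$ be within $\eta$ of $(P_1,Q_1)$ for odd $n$ and of $(P_2,Q_2)$ for even $n$. This is possible because a weakly null sequence is asymptotically orthogonal to each finite-dimensional subspace.

Separating odd and even indices, identify the closed span $Y$ of $(e_n)$ with $\ell_2\oplus\ell_2$. For $y\in\R^2$ and $u\in\ell_2$ write $y\otimes u:=(y_1u,y_2u)\in Y$. For $w=(w_1,w_2)\in Y$, the values $\alpha(w)$ and $\beta(w)$ differ by at most $\sqrt\eta\,\|w\|$ from
$$
\alpha_1(w):=\alpha_0(\|w_1\|,\|w_2\|)\quad\mbox{and}\quad\beta_1(w):=\beta_0(\|w_1\|,\|w_2\|),
$$
respectively. Let $D_1\subseteq Y$ be the closed convex set with support function $\alpha_1-\beta_1$. It contains $v\otimes u$ for every unit vector $u$. It also contains a ball $cB_Y$, with $c>0$ independent of $\eta$, because $P_i+Q_i>0$ for $i=1,2$. Comparing support functions, we see that for small $\eta$ the orthogonal projection of the weakly compact set $D$ onto $Y$ contains $(1-2\sqrt\eta/c)D_1$.

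Take a weakly null sequence of unit vectors $u_n\in\ell_2$ with $\langle u_n,u_{n+1}\rangle\ge1-\eta$, for instance the shifts of a long constant block. Put $p_n:=p\otimes u_n$ and $q_n:=q\otimes u_n$, and choose $v_n\in D$ with projection $(1-2\sqrt\eta/c)\,v\otimes u_n$. Then $q_n-p_n\to0$ weakly, and $\langle q_j-p_j,v_n\rangle=0$ for all $j,n$. Uniformly in $n$, as $\eta\to0$,
$$
\alpha(p_n)\to\alpha_0(p),\qquad\beta(q_n)\to\beta_0(q),\qquad\langle p_n,v_n\rangle,\ \langle p_{n+1},v_n\rangle\to\langle p,v\rangle.
$$
By \eqref{eq:plane}, Lemma~\ref{lem:chain} applies for small $\eta$. So $(A,B)$ is not a Clarke--Ledyaev pair.
\end{proof}

We finish by showing that the square in Theorem~\ref{thm:converse} is needed.

\begin{prop}\label{prop:spikes}
Let $X=\ell_2$ with unit vector basis $(e_n)$. Let $B=B_X$, and let $A$ be the closed convex hull of $B_X$ and the points $\frac54e_n$. Then $(A,B)$ has neither a compact waist nor a smooth counterexample.
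\end{prop}

\begin{proof}
We have $\alpha(p)=\max\{\|p\|,\frac54\sup_np(e_n)\}$ and $\beta(p)=-\|p\|$. So $\mu(-\frac98e_n,e_n)=\frac18$ for all $n$, and $\kappa(A,B)>0$.

If $\mu(p,q)>0$, then $\|q\|<\|p\|\le\alpha(p)<\alpha(q)$. Hence $q$ belongs to one of the open sets $O_n:=\{q:\ \frac54q(e_n)>\|q\|\}$. These sets are pairwise disjoint, and
\begin{equation}\label{eq:spike}
q\in O_n\ \Longrightarrow\ \mu(p,q)\le\tfrac54(q-p)(e_n).
\end{equation}

Suppose that $f$ is a smooth counterexample, with $\delta$ as in \eqref{eq:counter}. A partition of unity gives a locally Lipschitz field $V:X\to D$ with
$$
f'(x)V(x)<\inf_{B_\delta}f-\sup_{A_\delta}f-\delta/2,\quad\forall x\in X.
$$
For $k\in X$ let $x_{k,t}$ be the integral curve which passes through $k$ at time $t$. It is a $D$-curve, and it cannot be in $A_\delta$ at time $0$ and in $B_\delta$ at time $1$. So \eqref{eq:sep} can be arranged with $\e=\delta/2$, with all $\tau_j\in\{0,1\}$, and with a locally finite partition of unity on $X\times[0,1]$. The proof of Proposition~\ref{prop:thread} now yields continuous $p,q$ on the whole of $X\times[0,1]$ which satisfy \eqref{eq:key}. For any symmetric polytope $K$, every fixed point considered there satisfies \eqref{eq:fixed}. In particular, at such a point $q$ lies in some $O_n$.

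For $K=\{0\}$ the fixed points form a compact set, on which $q$ takes values in $O_1\cup\dots\cup O_N$ for some $N$. Now take $K:=\co\{\pm2e_1,\dots,\pm2e_N\}$, and let $\Pi_\rho$ be the projection onto $\rho K\times[0,1]$. Browder's theorem \cite{br} states that for a continuous family of self-maps $\Psi_\rho$, $\rho\in[0,1]$, of a finite-dimensional compact convex set, the set $\{(\rho,y):\ \Psi_\rho(y)=y\}$ has a connected subset meeting both $\rho=0$ and $\rho=1$. We apply it to $\Psi_\rho(y)=\Pi_\rho(y-\Phi(y))$ on $K\times[0,1]$.

On this connected set $q$ stays in a single $O_n$, and $n\le N$. At $\rho=1$, inequalities \eqref{eq:fixed} and \eqref{eq:spike} give
$$
2|(q-p)(e_n)|+\e\le\tfrac54(q-p)(e_n),
$$
which is impossible.
\end{proof}

\end{document}
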